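\documentclass{article}

\usepackage[margin=1in,a4paper]{geometry}
\usepackage{amssymb,amsmath,amsthm,esint}
\usepackage{enumitem}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cC}{\mathcal{C}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Lip}{Lip}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{assump}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Mosco limits of Korevaar-Schoen energies: a short proof by truncation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
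Alonso Ruiz and Baudoin obtained strongly local regular Dirichlet forms as variational limits of Korevaar-Schoen energies, on Cheeger spaces and on fractal-like spaces. We prove both of their main theorems by one elementary argument. Its main step is a truncation that makes recovery sequences converge uniformly. The argument also gives Mosco convergence when the space is not compact.
\end{abstract}

\tableofcontents

\section{Introduction}

A way to build a diffusion from nothing but a distance and a measure, developed by Sturm~\cite{Stu98} and by Kumagai and Sturm~\cite{KS05}, is to let $r\to0$ in the energies
\begin{equation}\label{E:KS}
E_r(f):=\frac{1}{r^{d_w}}\int_X\fint_{B(x,r)}|f(x)-f(y)|^2\,d\mu(y)\,d\mu(x),\qquad f\in L^2(X,\mu),
\end{equation}
which for $d_w=2$ go back to Korevaar and Schoen~\cite{KS93}. Alonso Ruiz and Baudoin~\cite{ARB23} carried this out on Cheeger spaces, where $d_w=2$, and on compact fractal-like spaces, where $d_w>2$. They showed that a subsequence $\Gamma$-converges to a strongly local regular Dirichlet form with a Poincar\'e inequality, and that on compact spaces the convergence holds in the sense of Mosco~\cite{Mos94}.

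\medskip

Their proof takes locality and a lower bound for the energy measures from~\cite{KS05}. On Cheeger spaces it also uses the density of Lipschitz functions in the Sobolev space and the compactness theorem of Haj\l asz and Koskela~\cite{HK00}. On fractal-like spaces it develops a Rellich-Kondrachov theorem from a maximal inequality and the Sobolev embeddings of~\cite{Bau24}. For Cheeger spaces, the sequel~\cite{ARB24} constructs the energy measures by the localization method of $\Gamma$-convergence, Dominguez and Milman~\cite{DoM26} recover the description of the domain by interpolation theory, and Butaev, Luo and Shanmugalingam~\cite{BLS23} work with graph energies instead of~\eqref{E:KS}. Kajino and Shimizu~\cite{KaS24} take pointwise limits of~\eqref{E:KS}, for which Baudoin, Pinamonti and Yang~\cite{BPY26} prove a Poincar\'e inequality. Pointwise limits are comparable to $\Gamma$-limits, but comparability does not transfer locality: adding the non-local form $E_1$ to either limit produces a comparable form.

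\medskip

The present paper proves the two main results of~\cite{ARB23}, Theorems~\ref{T:main} and~\ref{T:main_dw} below, directly from their hypotheses. The only outside inputs are Lipschitz partitions of unity and the textbook facts on Dirichlet forms and $\Gamma$-convergence recalled in Section~\ref{S:setup}. There are two steps.

The first is a Poincar\'e inequality for $E_r$ itself, valid for all $f\in L^2$ and uniform in $r$. It identifies the domain of the limit, and it replaces the Rellich-Kondrachov theorems by a finite rank approximation. This inequality is not new. Macroscopic Poincar\'e inequalities are due to Hyt\"onen and Korte on Cheeger spaces (see the account in~\cite{BPY26}) and, in the presence of a local energy form, to~\cite[Theorems 2.2 and 2.3]{BPY26}. We include a short proof, based on the discrete convolutions that are also used in~\cite{ARB23}.

The second step is to truncate a recovery sequence so that it converges \emph{uniformly}. Strong locality, convergence of the energy measures and the bounds on the intrinsic distance then take a few lines each. The idea of reaching locality through uniformly convergent recovery sequences comes from homogenization, see Braides, Briane and Casado-D\'iaz~\cite{BBC09} and Briane and Casado-D\'iaz~\cite{BC13}. What we add is that for Korevaar-Schoen energies the truncation costs no energy in the limit, also when $d_w>2$, and that these two steps suffice for the whole theorem.

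\medskip

Section~\ref{S:setup} fixes the setting. Section~\ref{S:Cheeger} treats Cheeger spaces; its last subsection, which is not needed for the results of~\cite{ARB23}, removes their compactness hypothesis. Section~\ref{S:fractal} treats fractal-like spaces, where only one lemma requires a different proof.

\medskip

\textbf{Notation:} The letter $C$ stands for constants that depend only on $d_w$ and on the constants in the standing assumptions, and $a\simeq b$ means $C^{-1}a\le b\le Ca$. We write $L^2=L^2(X,\mu)$, with norm $\|\cdot\|_2$, and $\|\cdot\|_\infty$ for the supremum norm.

\section{Definitions and setup}\label{S:setup}

\subsection{Metric measure space}
Let $(X,d)$ be a complete, locally compact metric space and $\mu$ a Radon measure such that the open balls satisfy
\begin{equation}\label{A:VD}
0<\mu(B(x,2r))\le C\mu(B(x,r))<\infty,\qquad x\in X,\ r>0.\tag{VD}
\end{equation}
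Closed balls are then compact and $L^2$ is separable. We set $N_r(U):=\{y: d(y,U)<r\}$ and, for a ball $B=B(x,r)$, we write $aB:=B(x,ar)$, $f_B:=\fint_Bf\,d\mu$ for the mean of $f$ on $B$, and
\begin{equation}\label{E:var}
V(f,B):=\int_B|f-f_B|^2d\mu=\min_{c\in\mathbb{R}}\int_B|f-c|^2d\mu=\frac{1}{2\mu(B)}\int_B\int_B|f(y)-f(z)|^2d\mu(y)\,d\mu(z).
\end{equation}

An \emph{$\eps$-covering} is a covering of $X$ by balls $B_i$ of radius $\eps$ with $\sum_i\mathbf 1_{5B_i}\le C$. For each fixed $a\ge1$ the balls $aB_i$ then have bounded overlap as well: if $x\in aB_i$, then $B_i$ lies in $B(x,(a+1)\eps)$ and has comparable measure. For the same reason a bounded set meets only finitely many of the $aB_i$.

\subsection{Korevaar-Schoen energies}
Fix $d_w\ge2$. With $E_r$ as in~\eqref{E:KS}, the Korevaar-Schoen space is
\[
KS^{d_w/2,2}(X):=\Big\{f\in L^2:\ \limsup_{r\to0^+}E_r(f)<\infty\Big\}.
\]
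Put $\nabla f(x,y):=f(x)-f(y)$ and $\bar f(x,y):=\frac12(f(x)+f(y))$, and define a symmetric measure on $X\times X$ by
\[
dJ_r(x,y):=\frac{\mathbf 1_{\{d(x,y)<r\}}}{2r^{d_w}}\Big(\frac1{\mu(B(x,r))}+\frac1{\mu(B(y,r))}\Big)d\mu(x)\,d\mu(y).
\]
Then $E_r$ is the quadratic form of $E_r(f,g):=\int\nabla f\,\nabla g\,dJ_r$, and $E_r(f)$ is the total mass of the measure
\begin{equation}\label{E:Gamma_r}
\Gamma_r(f)(U):=\int_{U\times X}|\nabla f|^2dJ_r\simeq\frac1{r^{d_w}}\int_U\fint_{B(x,r)}|f(x)-f(y)|^2d\mu(y)\,d\mu(x).
\end{equation}
The comparison follows from~\eqref{A:VD}, as does the bound $E_r(f)\le Cr^{-d_w}\|f\|_2^2$. By~\eqref{A:VD} and the last expression in~\eqref{E:var}, every ball $B$ of radius $r$ satisfies
\begin{equation}\label{E:one_scale}
V(f,\tfrac12B)\le Cr^{d_w}\,\Gamma_r(f)(\tfrac12B),\qquad r^{d_w}\,\Gamma_r(f)(B)\le C\,V(f,2B).
\end{equation}
For bounded $f,g\in L^2$, the product rule $\nabla(fg)=\bar f\,\nabla g+\bar g\,\nabla f$ gives
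\begin{gather}
E_r(fg)^{1/2}\le\|f\|_\infty E_r(g)^{1/2}+\|g\|_\infty E_r(f)^{1/2},\label{E:Leibniz}\\
\int_Xg\,d\Gamma_r(f)=\int\bar g\,|\nabla f|^2dJ_r=E_r(f,gf)-\tfrac12E_r(g,f^2).\label{E:carre_r}
\end{gather}

\subsection{Dirichlet forms}
We follow~\cite[Sections 1.1, 1.4 and 3.2]{FOT11} and abbreviate $\cE(f)=\cE(f,f)$. A Dirichlet form is a densely defined, closed, non-negative symmetric form $(\cE,\cF)$ on $L^2$ with $\cE(T\circ f)\le\cE(f)$ for all $1$-Lipschitz $T\colon\mathbb R\to\mathbb R$ with $T(0)=0$. Here $\cE=\infty$ outside $\cF$, and closedness is equivalent to lower semicontinuity on $L^2$. With the norm $(\|f\|_2^2+\cE(f))^{1/2}$, the domain $\cF$ is a Hilbert space. In particular, a sequence that is bounded in $\cF$ and converges in $L^2$ converges weakly in $\cF$.

The form is \emph{regular} if it has a \emph{core}, that is, a subset of $\cF\cap C_c(X)$ that is dense in $\cF$ and uniformly dense in $C_c(X)$. It is \emph{strongly local} if $\cE(u,v)=0$ whenever $u,v\in\cF$ are compactly supported and $u$ is constant near $\supp v$. A strongly local regular form has \emph{energy measures} $\Gamma(f)=\Gamma(f,f)$, $f\in\cF$. These Radon measures satisfy
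\begin{equation}\label{E:carre}
\int_X\phi\,d\Gamma(f)=\cE(f,\phi f)-\tfrac12\cE(\phi,f^2),\qquad f,\phi\in\cF\cap C_c(X),
\end{equation}
and for each Borel set $U$ the map $f\mapsto\Gamma(f)(U)^{1/2}$ is a seminorm on $\cF$ bounded by $\cE(f)^{1/2}$. Such a form is \emph{strictly local} if its intrinsic distance
\[
d_\cE(x,y):=\sup\{f(x)-f(y):\ f\in\cF\cap C_0(X),\ \Gamma(f)\le\mu\}
\]
is a metric that induces the topology of $X$.

\subsection{$\Gamma$-convergence and Mosco convergence}
Let $\cE_n$ be bounded non-negative quadratic forms on $L^2$.

\begin{defn}\label{D:conv}
The forms $\cE_n$ \emph{$\Gamma$-converge} to $\cE\colon L^2\to[0,\infty]$ if for every $f\in L^2$:
\begin{enumerate}[label=(\alph*)]
\item $\cE(f)\le\liminf_n\cE_n(f_n)$ whenever $f_n\to f$ in $L^2$;
\item there are $f_n\to f$ in $L^2$ with $\limsup_n\cE_n(f_n)\le\cE(f)$.
\end{enumerate}
A sequence as in (b) is a \emph{recovery sequence} for $f$. The convergence is in the \emph{Mosco} sense if (a) also holds for weakly convergent sequences.
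\end{defn}

Since $L^2$ is separable, some subsequence of $\{\cE_n\}$ always $\Gamma$-converges. The limit is a lower semicontinuous non-negative quadratic form, and it is unchanged along further subsequences; see~\cite[Theorems 8.5 and 11.10, Propositions 6.1, 6.8 and 8.1]{DM93}.

We say that $v_n\to v$ \emph{with bounded energy} if $v_n\to v$ in $L^2$ and $\sup_n\cE_n(v_n)<\infty$. The next lemma is the usual first variation of the minimality of recovery sequences.

\begin{lem}\label{L:EL}
Suppose that $\cE_n$ $\Gamma$-converges to $\cE$. If $\cE(u)<\infty$, $\{u_n\}$ is a recovery sequence for $u$, and $v_n\to v$ with bounded energy, then $\cE_n(u_n,v_n)\to\cE(u,v)$.
\end{lem}
\begin{proof}
Let $M=\sup_n\cE_n(v_n)$. By (a), $\cE(v)\le M$ and, for $t>0$,
\[
\cE(u)+2t\,\cE(u,v)\le\cE(u+tv)\le\liminf_n\cE_n(u_n+tv_n)\le\cE(u)+2t\liminf_n\cE_n(u_n,v_n)+t^2M.
\]
Cancel $\cE(u)$, divide by $2t$ and let $t\to0$. Then do the same with $-v_n$.
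\end{proof}

\section{Strictly local Dirichlet forms on Cheeger spaces}\label{S:Cheeger}

\subsection{Cheeger spaces}
In this section $d_w=2$ and $(X,d,\mu)$ is a Cheeger space, meaning that the following holds in addition to~\eqref{A:VD}. We write $\Lip f(x):=\limsup_{r\to0^+}\sup_{d(x,y)\le r}|f(x)-f(y)|/r$.

\begin{assump}[2-Poincar\'e inequality for Lipschitz functions]\label{A:PI}
There is $\lambda\ge1$ such that $V(f,B)\le CR^2\int_{\lambda B}(\Lip f)^2d\mu$ for all $f\in\Lip(X)$ and all balls $B$ of radius $R>0$.
\end{assump}

Let $\cC:=\Lip(X)\cap C_c(X)$, and let $D(u,U):=\int_U(\Lip u)^2d\mu$ for $u\in\cC$ and open $U\subseteq X$. We will use four properties of this pair, in which $u,v\in\cC$.
\begin{enumerate}[label=(P\arabic*)]
\item $D(u,U)^{1/2}$ is a seminorm in $u$ and is non-decreasing in $U$. If $U$ is covered by some balls $B_j$ of an $\eps$-covering, then $D(u,U)\le\sum_jD(u,B_j)$. If $u-v$ is constant on $2B$, then $D(u,B)=D(v,B)$.
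\item $\limsup_{s\to0^+}E_s(u)\le D(u,X)<\infty$.
\item $V(u,B)\le CR^{d_w}D(u,\lambda B)$ for every ball $B$ of radius $R$.
\item For each $\eps>0$ there are an $\eps$-covering $\{B_i\}$ and $\varphi_i\in\cC$ with $0\le\varphi_i\le\mathbf 1_{2B_i}$, $\sum_i\varphi_i=1$ and $D(\varphi_i,X)\le C\eps^{-d_w}\mu(B_i)$.
\end{enumerate}
Property (P1) is immediate, (P2) is the reverse Fatou lemma, (P3) is Assumption~\ref{A:PI}, and (P4) is given by the standard $(C/\eps)$-Lipschitz partitions of unity~\cite[Section 4.1]{HKST15}. We keep writing $d_w$ for the exponent, so that the proofs can be reused in Section~\ref{S:fractal}.

\subsection{Main result}

\begin{theorem}\label{T:main}
Every sequence of positive numbers tending to $0$ has a subsequence $\{r_n\}$ for which there is a Dirichlet form $(\cE,\cF)$ on $L^2$ with the following properties.
\begin{enumerate}[label={\rm(\roman*)}]
\item $\cF=KS^{1,2}(X)$, and $\cE(f)\simeq\liminf_{r\to0^+}E_r(f)\simeq\sup_{r>0}E_r(f)$.
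\item $E_{r_n}$ $\Gamma$-converges to $\cE$.
\item $E_{r_n}$ converges to $\cE$ in the Mosco sense.
\item $\cE$ is regular with core $\Lip(X)\cap C_c(X)$, it is strictly local, and $d\le d_\cE\le Cd$.
\item For all $f\in\cF$, $x\in X$ and $R>0$,
\[
\int_{B(x,R)}|f-f_{B(x,R)}|^2d\mu\le CR^2\int_{B(x,\lambda R)}d\Gamma(f).
\]
\end{enumerate}
\end{theorem}

\begin{remark}
This is~\cite[Theorem 3.1]{ARB23}, except that (iii) is stated there for compact $X$ only.
\end{remark}

The subsections below establish these properties in turn.

\subsection{Existence of a regular $\Gamma$-limit}\label{SS:Gamma}
For $r>0$ take $\{B_i\}$ and $\{\varphi_i\}$ from (P4) with $\eps=r/14$, and define the discrete convolution
\[
A_rf:=\sum_if_{3B_i}\,\varphi_i,\qquad f\in L^2.
\]
Only finitely many terms are non-zero on any bounded set, and $A_rf\in\cC$ if $f$ has bounded support. Jensen's inequality and bounded overlap give $\|A_rf\|_2\le C\|f\|_2$. The value $A_rf(x)$ is the mean of $f$ with respect to a probability measure on $B(x,r)$. Hence, for $f\in C_c(X)$, we have $A_rf\to f$ uniformly and in $L^2$ as $r\to0$.

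\begin{lem}\label{L:two_scale}
If $f\in L^2$ has bounded support, $r>0$ and $U$ is open, then
\begin{equation}\label{E:conv}
r^{-d_w}\int_U|f-A_rf|^2d\mu+D(A_rf,U)\le C\,\Gamma_r(f)(N_r(U)).
\end{equation}
For all $f\in L^2$, $x\in X$ and $0<r\le R$,
\begin{gather}
V(f,B(x,R))\le CR^{d_w}\,\Gamma_r(f)(B(x,\lambda R+r)),\label{E:PI_r}\\
E_R(f)+R^{-d_w}\|f-A_Rf\|_2^2\le CE_r(f).\label{E:two_scale}
\end{gather}
\end{lem}
\begin{proof}
Fix $j$ and let $c=f_{7B_j}$. On $2B_j$ we have $A_rf=c+\sum_i(f_{3B_i}-c)\varphi_i$, where the sum runs over the at most $C$ indices with $2B_i\cap2B_j\ne\emptyset$. For these $3B_i\subseteq7B_j$, so that $\mu(3B_i)|f_{3B_i}-c|^2\le V(f,7B_j)$. Since $7B_j$ has radius $r/2$, (P1), (P4) and~\eqref{E:one_scale} yield
\[
r^{-d_w}\int_{B_j}|f-A_rf|^2d\mu+D(A_rf,B_j)\le Cr^{-d_w}V(f,7B_j)\le C\,\Gamma_r(f)(7B_j).
\]
Summing over the $B_j$ that meet $U$ proves~\eqref{E:conv}.

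Both sides of~\eqref{E:PI_r} and of~\eqref{E:two_scale} are continuous on $L^2$, so we may assume that $f$ has bounded support. For $B=B(x,R)$, (P3) gives
\[
V(f,B)\le2\int_B|f-A_rf|^2d\mu+CR^{d_w}D(A_rf,\lambda B),
\]
and~\eqref{E:PI_r} follows from~\eqref{E:conv}. If $\{B'_i\}$ is an $R$-covering, then~\eqref{E:one_scale} and~\eqref{E:PI_r} give
\[
E_R(f)\le CR^{-d_w}\sum_iV(f,2B'_i)\le C\sum_i\Gamma_r(f)\big((2\lambda+1)B'_i\big)\le CE_r(f).
\]
Together with~\eqref{E:conv} at scale $R$ with $U=X$, this is~\eqref{E:two_scale}.
\end{proof}

From now on $\{r_n\}$ is a subsequence of the given sequence along which $\cE_n:=E_{r_n}$ $\Gamma$-converges. We call the limit $\cE$ and set $\cF:=\{f:\cE(f)<\infty\}$.

\begin{prop}\label{P:Gamma}
For every $f\in L^2$,
\begin{equation}\label{E:comparison}
C^{-1}\sup_{r>0}E_r(f)\le\cE(f)\le\limsup_{r\to0^+}E_r(f)\le C\liminf_{r\to0^+}E_r(f),
\end{equation}
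and $(\cE,\cF)$ is a regular Dirichlet form with $\cF=KS^{d_w/2,2}(X)$ and core $\cC$. Moreover,
\begin{equation}\label{E:Ar}
\cE(A_rf)\le CE_r(f),\qquad f\in L^2,
\end{equation}
and for $f\in\cF$ we have $A_rf\to f$ weakly in $\cF$ as $r\to0$.
\end{prop}
\begin{proof}
Let $\{f_n\}$ be a recovery sequence for $f$. By~\eqref{E:two_scale}, $E_R(f)=\lim_nE_R(f_n)\le C\cE(f)$ for every $R>0$. The second inequality in~\eqref{E:comparison} is Definition~\ref{D:conv}(a) for a constant sequence, and the third is again~\eqref{E:two_scale}. Thus $\cF=KS^{d_w/2,2}(X)$. By (P2) this space contains $\cC$, which is dense in $C_c(X)$ and in $L^2$. The form is closed because it is lower semicontinuous. If $T$ is $1$-Lipschitz and $T(0)=0$, then $\cE(T\circ f)\le\liminf_n\cE_n(T\circ f_n)\le\cE(f)$.

For $f$ with bounded support, \eqref{E:Ar} follows from~\eqref{E:comparison}, (P2) and~\eqref{E:conv}. A general $f$ is the $L^2$-limit of such functions $g_k$, and $\{A_rg_k\}_k\subset\cC$ is then Cauchy in $\cF$. So~\eqref{E:Ar} holds for $f$, and $A_rf$ belongs to the closure $\overline\cC$ of $\cC$ in $\cF$. If $f\in\cF$, then as $r\to0$ the functions $A_rf$ stay bounded in $\cF$ and, by~\eqref{E:two_scale}, tend to $f$ in $L^2$. They therefore converge weakly in $\cF$. Closed subspaces are weakly closed, so $f\in\overline\cC$.
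\end{proof}

\subsection{Mosco convergence on compact spaces}\label{SS:Mosco}
Compactness follows from~\eqref{E:two_scale} as in the classical Kolmogorov-Riesz theorem.

\begin{lem}\label{L:compact}
If $f_n\to f$ weakly in $L^2$ and $M:=\sup_n\cE_n(f_n)<\infty$, then $f_n\to f$ in $L^2(K,\mu)$ for every compact set $K$. In particular, if $X$ is compact, then $\cE_n\to\cE$ in the Mosco sense.
\end{lem}
\begin{proof}
Fix $R>0$. By~\eqref{E:two_scale}, $\|f_n-A_Rf_n\|_2^2\le CMR^{d_w}$ for large $n$, and the weak limit $f-A_Rf$ obeys the same bound. The operator $\mathbf 1_KA_R$ has finite rank, so $A_Rf_n\to A_Rf$ in $L^2(K,\mu)$. Hence $\limsup_n\int_K|f_n-f|^2d\mu\le CMR^{d_w}$, and we let $R\to0$. For the last claim, apply this with $K=X$ along a subsequence that realizes $\liminf_n\cE_n(f_n)$, when the latter is finite.
\end{proof}

\subsection{Uniform recovery sequences and strong locality}\label{SS:local}
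We will confine a recovery sequence for $u$ between barriers $\psi_n\pm\delta$. The cost is the energy of $\psi_n$ on the set where the barriers are crossed, and it is controlled by the next lemma.

\begin{lem}\label{L:barrier}
For each $u\in\cC$ there are bounded functions $\psi_n$, converging to $u$ uniformly and in $L^2$, such that $\int_Xw_n\,d\Gamma_{r_n}(\psi_n)\to0$ whenever $0\le w_n\le1$ and $w_n\to0$ with bounded energy.
\end{lem}
\begin{proof}
Take $\psi_n=u$. If $u$ is $L$-Lipschitz, then~\eqref{E:Gamma_r} with $d_w=2$ gives $\Gamma_{r_n}(u)\le CL^2\mathbf 1_K\mu$ for a fixed compact set $K$, and $\int_Kw_n\,d\mu\to0$.
\end{proof}

\begin{prop}\label{P:uniform}
Every $u\in\cC$ has a recovery sequence of bounded functions $u_n$ with $\|u_n-u\|_\infty\to0$. Given $c\in\mathbb R$, one can choose each $u_n$ constant on $\{u=c\}$, and equal to $0$ there if $c=0$.
\end{prop}
\begin{proof}
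Let $\{h_n\}$ be any recovery sequence for $u$. For $\delta>0$ put
\[
u_n^\delta:=\max\{\psi_n-\delta,\ \min\{h_n,\psi_n+\delta\}\},\qquad Z_n:=\{|h_n-\psi_n|>\delta\}.
\]
Then $u_n^\delta=h_n$ outside $Z_n$, and $|\nabla u_n^\delta|\le\max\{|\nabla h_n|,|\nabla\psi_n|\}$ everywhere. By the symmetry of $J_{r_n}$,
\[
\cE_n(u_n^\delta)\le\cE_n(h_n)+2\,\Gamma_{r_n}(\psi_n)(Z_n).
\]
For large $n$ we have $\mathbf 1_{Z_n}\le w_n:=\min\{1,2|h_n-u|/\delta\}$, and $w_n\to0$ with bounded energy. Lemma~\ref{L:barrier} thus gives $\limsup_n\cE_n(u_n^\delta)\le\cE(u)$ for every $\delta$. The same inequality then holds for $u_n:=u_n^{\delta_n}$ if $\delta_n\to0$ slowly enough. Since $|u_n-\psi_n|\le\min\{\delta_n,|h_n-\psi_n|\}$, we have $u_n\to u$ uniformly and in $L^2$.

For the second claim let $\eta_n=\|u_n-u\|_\infty$ and $T_n(t)=\int_0^t\mathbf 1_{\{|s-c|>\eta_n\}}\,ds$. Then $T_n\circ u_n=T_n(c)$ on $\{u=c\}$. Moreover $\cE_n(T_n\circ u_n)\le\cE_n(u_n)$ and $|T_n\circ u_n-u|\le|u_n-u|+2\eta_n\mathbf 1_{\supp u}$, so we may replace $u_n$ by $T_n\circ u_n$.
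\end{proof}

\begin{cor}\label{C:local}
The form $(\cE,\cF)$ is strongly local.
\end{cor}
\begin{proof}
Let $u,v\in\cF$ have compact support, with $u=c$ on $N_{2\eta}(\supp v)$ for some $\eta>0$. For $r<\eta$, the function $A_ru\in\cC$ equals $c$ on $N_\eta(\supp v)$, so it has a recovery sequence of functions $u_n$ that are constant on this set. Then $\cE_n(u_n,v)=0$ once $r_n<\eta$, and $\cE(A_ru,v)=0$ by Lemma~\ref{L:EL}. Since $A_ru\to u$ weakly in $\cF$, we get $\cE(u,v)=0$.
\end{proof}

\subsection{Energy measures and the 2-Poincar\'e inequality}\label{SS:PI}
Along uniform recovery sequences the energy measures converge, so that we can pass to the limit in~\eqref{E:PI_r}.

\begin{lem}\label{L:measures}
Let $u,\phi\in\cC$ and let $\{u_n\}$ be as in Proposition~\ref{P:uniform}. Then $\int_X\phi\,d\Gamma_{r_n}(u_n)\to\int_X\phi\,d\Gamma(u)$.
\end{lem}
\begin{proof}
Let $\{\phi_n\}$ be the sequence that Proposition~\ref{P:uniform} provides for $\phi$. By~\eqref{E:Leibniz}, $\phi_nu_n\to\phi u$ and $u_n^2\to u^2$ with bounded energy. Hence~\eqref{E:carre_r}, Lemma~\ref{L:EL} and~\eqref{E:carre} give
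\[
\int_X\phi_n\,d\Gamma_{r_n}(u_n)=\cE_n(u_n,\phi_nu_n)-\tfrac12\cE_n(\phi_n,u_n^2)\longrightarrow\cE(u,\phi u)-\tfrac12\cE(\phi,u^2)=\int_X\phi\,d\Gamma(u).
\]
Replacing $\phi_n$ by $\phi$ on the left produces an error of at most $\|\phi_n-\phi\|_\infty\,\cE_n(u_n)\to0$.
\end{proof}

\begin{prop}\label{P:PI}
For all $f\in\cF$, $x\in X$ and $R>0$ we have $V(f,B(x,R))\le CR^{d_w}\,\Gamma(f)(B(x,\lambda R))$.
\end{prop}
\begin{proof}
Both sides are continuous on $\cF$, so it suffices to treat $f=u\in\cC$. Let $0<R'<R$ and $\eta=\lambda(R-R')/3$. The function $\phi:=A_\eta\mathbf 1_{B(x,\lambda R'+2\eta)}\in\cC$ satisfies $\mathbf 1_{B(x,\lambda R'+\eta)}\le\phi\le\mathbf 1_{B(x,\lambda R)}$. By~\eqref{E:PI_r} and Lemma~\ref{L:measures},
\[
V(u,B(x,R'))=\lim_nV(u_n,B(x,R'))\le CR^{d_w}\lim_n\int_X\phi\,d\Gamma_{r_n}(u_n)\le CR^{d_w}\,\Gamma(u)(B(x,\lambda R)).
\]
Now let $R'\uparrow R$.
\end{proof}

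\subsection{Strict locality}\label{SS:strict}
This subsection is specific to Cheeger spaces. The upper bound below is the usual telescoping argument, as in~\cite{ARB23}.

\begin{prop}\label{P:distance}
We have $d\le d_\cE\le Cd$. In particular, $(\cE,\cF)$ is strictly local.
\end{prop}
\begin{proof}
Fix $x\ne y$ and let $\rho=d(x,y)$. Let $f\in\cF$ be continuous with $\Gamma(f)\le\mu$. By Proposition~\ref{P:PI} and~\eqref{A:VD}, $|f_{B'}-f_B|\le CR$ whenever $B'\subseteq B$ are balls of radii $R/2$ and $R$. Apply this to consecutive balls of the chain $B(x,2\rho)\supseteq B(z,\rho)\supseteq B(z,\rho/2)\supseteq\cdots$, for $z=x$ and for $z=y$. Summing gives $|f(z)-f_{B(x,2\rho)}|\le C\rho$, and hence $d_\cE(x,y)\le C\rho$.

For the lower bound, the $1$-Lipschitz function $u:=(\rho-d(x,\cdot))^+\in\cC$ has $u(x)-u(y)=\rho$, so it is enough to show that $\Gamma(u)\le\mu$. Let $0\le\phi\in\cC$, take $u_n$ from Proposition~\ref{P:uniform} and set $v_n=u-u_n$. From $|\nabla u|^2\ge|\nabla u_n|^2+2\nabla u_n\nabla v_n$ and the product rule,
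\[
\int_X\phi\,d\Gamma_{r_n}(u)\ge\int_X\phi\,d\Gamma_{r_n}(u_n)+2\,\cE_n(u_n,\phi v_n)-2\int\bar v_n\,\nabla u_n\nabla\phi\,dJ_{r_n}.
\]
On the right, the first term tends to $\int\phi\,d\Gamma(u)$ by Lemma~\ref{L:measures}. The second tends to $0$ by Lemma~\ref{L:EL}, because $\phi v_n\to0$ with bounded energy. The third tends to $0$ by the Cauchy-Schwarz inequality, because $\|v_n\|_\infty\to0$. Since $u$ is $1$-Lipschitz, the left side is at most $\int_X\fint_{B(z,r_n)}\bar\phi(z,z')\,d\mu(z')\,d\mu(z)$, which tends to $\int\phi\,d\mu$. Thus $\int\phi\,d\Gamma(u)\le\int\phi\,d\mu$ for all $0\le\phi\in\cC$, that is, $\Gamma(u)\le\mu$.
\end{proof}

Propositions~\ref{P:Gamma}, \ref{P:PI} and~\ref{P:distance}, Corollary~\ref{C:local} and Lemma~\ref{L:compact} prove Theorem~\ref{T:main} as it is stated in~\cite{ARB23}.

\subsection{Mosco convergence without compactness}\label{SS:noncompact}
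It remains to prove (iii) for general $X$.

\begin{prop}\label{P:Mosco}
If $f_n\to f$ weakly in $L^2$, then $\cE(f)\le\liminf_n\cE_n(f_n)$.
\end{prop}
\begin{proof}
We may pass to a subsequence and assume that $\cE_n(f_n)\to M<\infty$. Each $E_R$ is weakly lower semicontinuous, so $f\in\cF$ by~\eqref{E:two_scale}. Let $g_n$ and $g$ be the truncations of $f_n$ and $f$ at the levels $\pm k$. Given $u\in\cC$, choose a recovery sequence $\{u_n\}$ vanishing outside $K=\supp u$, and let $\chi:=A_1\mathbf 1_{N_2(K)}\in\cC$. The function $v_n:=g+\chi(g_n-g)$ equals $g_n$ on $N_1(K)$, and $v_n\to g$ with bounded energy by Lemma~\ref{L:compact} and~\eqref{E:Leibniz}. For $r_n<1$,
\[
\cE_n(f_n)\ge\cE_n(g_n)\ge2\,\cE_n(u_n,g_n)-\cE_n(u_n)=2\,\cE_n(u_n,v_n)-\cE_n(u_n).
\]
Lemma~\ref{L:EL} gives $M\ge2\,\cE(u,g)-\cE(u)$. Letting $u\to g$ in $\cF$ we obtain $M\ge\cE(g)$, and letting $k\to\infty$ we obtain $M\ge\cE(f)$ by lower semicontinuity.
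\end{proof}

\section{Strongly local Dirichlet forms on fractal-like spaces}\label{S:fractal}

\subsection{Fractal-like spaces}
Now let $d_w>2$. In place of Assumption~\ref{A:PI} we impose the two hypotheses of~\cite[Section 4]{ARB23}. By~\eqref{E:Gamma_r}, stating the first in terms of $\Gamma_s$ affects only the constant.

\begin{assump}[2-Poincar\'e inequality for Korevaar-Schoen energies]\label{A:PI_dw}
There is $\lambda\ge1$ such that $V(f,B)\le CR^{d_w}\liminf_{s\to0^+}\Gamma_s(f)(\lambda B)$ for all $f\in KS^{d_w/2,2}(X)$ and all balls $B$ of radius $R>0$.
\end{assump}

\begin{assump}[Controlled cutoff condition]\label{A:CCC}
For each $\eps>0$ there are an $\eps$-covering $\{B_i\}$ and continuous functions $\varphi_i$ with $0\le\varphi_i\le\mathbf 1_{2B_i}$, $\sum_i\varphi_i=1$ and $\limsup_{s\to0^+}E_s(\varphi_i)\le C\eps^{-d_w}\mu(B_i)$.
\end{assump}

\subsection{Main result}

\begin{theorem}\label{T:main_dw}
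Every sequence of positive numbers tending to $0$ has a subsequence $\{r_n\}$ for which there is a Dirichlet form $(\cE,\cF)$ on $L^2$ with the following properties.
\begin{enumerate}[label={\rm(\roman*)}]
\item $\cF=KS^{d_w/2,2}(X)$, and~\eqref{E:comparison} holds.
\item $E_{r_n}$ converges to $\cE$ in the Mosco sense.
\item $\cE$ is strongly local and regular, with core $KS^{d_w/2,2}(X)\cap C_c(X)$.
\item For all $f\in\cF$, $x\in X$ and $R>0$,
\[
\int_{B(x,R)}|f-f_{B(x,R)}|^2d\mu\le CR^{d_w}\int_{B(x,\lambda R)}d\Gamma(f).
\]
\end{enumerate}
\end{theorem}

\begin{remark}
For compact $X$ this is the main result of~\cite[Section 4]{ARB23}.
\end{remark}

For the proof, set
\[
\cC:=KS^{d_w/2,2}(X)\cap C_c(X),\qquad D(u,U):=\limsup_{s\to0^+}\Gamma_s(u)(U).
\]
Each assertion of (P1) holds for $\Gamma_s(u)(U)$ when $s$ is small, and passes to the upper limit. For the subadditivity, note that the measures $\Gamma_s(u)$, $s<1$, are carried by one bounded set, which meets finitely many $B_j$. Property (P2) holds by definition, and (P3) and (P4) follow from Assumptions~\ref{A:PI_dw} and~\ref{A:CCC}.

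Apart from the proof of Lemma~\ref{L:barrier}, Subsections~\ref{SS:Gamma}--\ref{SS:PI} and~\ref{SS:noncompact} use only (P1)--(P4). In particular Lemma~\ref{L:two_scale} and Proposition~\ref{P:Gamma} are available, and Theorem~\ref{T:main_dw} follows as soon as Lemma~\ref{L:barrier} is proved in the present setting.

\subsection{Construction of the barriers}
The densities of $\Gamma_{r_n}(u)$ need no longer be uniformly bounded. We use instead the energy bound on $w_n$, through weak convergence in $\cF$.

\begin{proof}[Proof of Lemma~\ref{L:barrier} for fractal-like spaces]
Let $\psi_n(x):=u_{B(x,r_n)}$. Since $u\in C_c(X)$, these functions tend to $u$ uniformly and in $L^2$. Put $\rho_n=3\lambda r_n$ and let $0<s\le r_n$. If $d(x,y)<r_n$, then $B(x,r_n)$ and $B(y,r_n)$ lie in $B(x,2r_n)$, so Jensen's inequality, \eqref{A:VD} and~\eqref{E:PI_r} give
\[
|\psi_n(x)-\psi_n(y)|^2\le C\,\frac{V(u,B(x,2r_n))}{\mu(B(x,\rho_n))}\le Cr_n^{d_w}\,\frac{\Gamma_s(u)(B(x,\rho_n))}{\mu(B(x,\rho_n))}.
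\]
By~\eqref{E:Gamma_r}, Fubini's theorem and~\eqref{A:VD}, it follows that
\[
\int_Xw_n\,d\Gamma_{r_n}(\psi_n)\le C\int_X(w_n)_{B(z,\rho_n)}\,d\Gamma_s(u)(z).
\]
Let $g_n:=A_{14\rho_n}w_n$, which is built on balls $B_i$ of radius $\rho_n$. If $\varphi_i(z)\ne0$, then $B(z,\rho_n)\subseteq3B_i\subseteq B(z,5\rho_n)$. As $w_n\ge0$, this implies $(w_n)_{B(z,\rho_n)}\le Cg_n(z)$. Thus, by~\eqref{E:carre_r},
\[
\int_Xw_n\,d\Gamma_{r_n}(\psi_n)\le C\int_Xg_n\,d\Gamma_s(u)=C\big(E_s(u,g_nu)-\tfrac12E_s(u^2,g_n)\big).
\]
We have $0\le g_n\le1$ and $\|g_n\|_2\le C\|w_n\|_2\to0$, and $\cE(g_n)\le C\cE_n(w_n)$ by~\eqref{E:Ar} and~\eqref{E:two_scale}. In view of~\eqref{E:Leibniz} and~\eqref{E:comparison}, both $g_n$ and $g_nu$ are bounded in $\cF$, so they tend to $0$ weakly in $\cF$.

Since $u,u^2\in\cF$, the linear functionals $E_s(u,\cdot)$ and $E_s(u^2,\cdot)$ are bounded on $\cF$ uniformly in $s$, by~\eqref{E:comparison}. Along some sequence $s_k\to0$, which does not depend on $n$, they therefore converge pointwise to bounded linear functionals $\ell_1$ and $\ell_2$ on the Hilbert space $\cF$. Taking $s=s_k$ above and letting $k\to\infty$ with $n$ fixed, we conclude that
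\[
0\le\int_Xw_n\,d\Gamma_{r_n}(\psi_n)\le C\big(\ell_1(g_nu)-\tfrac12\ell_2(g_n)\big)\xrightarrow{n\to\infty}0.\qedhere
\]
\end{proof}

\end{document}
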